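\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\core}{core}

\title[Toric rings of bounded powers of edge ideals]
{Gorenstein, nearly Gorenstein and level toric rings of bounded powers of edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\B(c,G)$ be the toric ring of the highest nonzero $c$-bounded power of the edge ideal of a graph $G$. Hibi and Seyed Fakhari determined the graphs for which this ring is Gorenstein for every $c$, and asked which $c$ make it Gorenstein for a given $G$. We answer this question for all graphs, by an explicit criterion that can be checked in polynomial time. We also determine the graphs for which $\B(c,G)$ is always nearly Gorenstein, and those for which it is always level. As applications, we characterize the transversal polymatroids with Gorenstein base ring, a problem raised by Herzog and Hibi, and the forests for which $\B((1,\dots,1),G)$ is Gorenstein.
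\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph without isolated vertices on a set $V$ of $n$ vertices, and let $c\in\ZZ_{>0}^V$. We write $c(S)=\sum_{v\in S}c_v$, and similarly for other vectors. A \emph{$c$-matching} is a weighting $\mu$ of the edges by nonnegative integers whose vector of vertex sums, $\deg\mu$, is at most $c$. It is \emph{maximum} if its total weight is as large as possible. Its \emph{deficiency vector} is $c-\deg\mu$.

Over an arbitrary field, $\B(c,G)$ is the algebra generated by the monomials $x^{\deg\mu}$ with $\mu$ maximum, each given degree one. These monomials are the minimal generators of the highest nonzero $c$-bounded power of the edge ideal of $G$.

\subsection*{Previous results}
Hibi and Seyed Fakhari \cite[Question 0.1]{HS} asked, for given $G$, for all $c$ such that $\B(c,G)$ is Gorenstein. They remarked that a complete answer cannot be expected. Their main theorem \cite[Theorem 3.5]{HS} says that $\B(c,G)$ is Gorenstein for all $c$ if and only if, for some $t\ge3$, every component of $G$ is $K_2$ or $K_t$. They also answered the question for complete multipartite graphs minus a matching, and decided the case $c=(1,\dots,1)$ for trees with matching number $(n-2)/2$ \cite[Theorems 4.1 and 4.8]{HS}. The case of a star is the De Negri--Hibi classification of Gorenstein algebras of Veronese type \cite{DH}. The sequels \cite{HS2,HS3,HS4} study the Gorenstein, level and nearly Gorenstein properties for a different ring, the Ehrhart ring of the associated independence polytope.

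The ring $\B(c,G)$ is the base ring of a discrete polymatroid. Herzog and Hibi \cite{HH} characterized Gorenstein base rings of generic polymatroids and asked for a classification in the transversal case; \c{S}tefan \cite{St} found families of examples. Laso\'n and Micha\l ek \cite{LM} classified Gorenstein matroids, which covers $c=(1,\dots,1)$ in terms of the matching matroid.

\subsection*{The criterion}
Let $D$ be the set of vertices at which some maximum $c$-matching has positive deficiency, and put $A=N_G(D)\setminus D$. The vertex sets of the components of $G[D]$ are called \emph{pieces}, and $\X$ is the set of pieces. A piece is \emph{big} if it has more than one vertex. A vertex $v$ is \emph{loose} if $\{v\}$ is a piece and $c_v\ge c(N_G(v))$. Put
\[
w(X)=\begin{cases}
1&\text{if $X$ is big},\\
c_v&\text{if $X=\{v\}$ and $v$ is not loose},\\
c_v+1&\text{if $X=\{v\}$ and $v$ is loose}.
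\end{cases}
\]
Let $H$ be the bipartite graph on $A\sqcup\X$ in which $a$ is joined to $X$ if $a$ has a neighbour in $X$. From now on $N$ denotes neighbourhoods in $H$. For $T\subseteq\X$ and $y\in\RR^D$ put
\[
\wh T=T\cup N(T),\qquad f(T)=w(T)-c(N(T)),\qquad y(T)=\sum_{X\in T}y(X).
\]
The \emph{components} of $T$ are its intersections with the components of $H[\wh T]$. The function $f$ is additive over components and supermodular. So among the subsets of a set $Z\subseteq \X$ on which $f$ is largest there is a smallest one, which we call $\core(Z)$.

For a vertex $h$ of $H$, let $Z_h$ be the set of pieces that are neither equal nor adjacent to $h$. A \emph{test set} is a component of some $\core(Z_h)$ that is not a component of $\X$. There are at most $n^2$ test sets.

Finally, for an integer $\delta$ define $p^\delta\in\ZZ^D$ as follows. If $v$ is not loose, $p^\delta_v=1$. If $v$ is loose, let $R_v=\core(Z_{\{v\}})$, let $k_v$ be the number of components of $R_v$ that are not components of $\X$, and let $m_v$ be the number of vertices other than $v$ in the pieces of $\X\setminus R_v$. Put
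\[
p^\delta_v=\delta\bigl(f(\X)-f(R_v)\bigr)-k_v-m_v .
\]

\begin{thm}\label{A}
For every $G$ and $c$, the ring $\B(c,G)$ is Gorenstein if and only if there is $\delta\in\{1,\dots,n\}$ such that $p=p^\delta$ satisfies the following two conditions.
\begin{itemize}
\item[(G1)] $p(T)=\delta f(T)+1$ for every test set $T$.
\item[(G2)] The edges of $H$ can be given positive real weights with sum $\delta c_a$ at each $a\in A$ and sum $\delta w(X)-p(X)$ at each $X\in\X$.
\end{itemize}
This can be decided in time polynomial in $n$ and $\log\max_v c_v$.
\end{thm}

\subsection*{Properties that hold for all $c$}
Let $\alpha(G)$ be the independence number. Call an independent set \emph{linked} if the edges meeting it form a connected graph, and let $\lambda(G)$ be the largest size of a linked set. The next theorem extends the main theorem of \cite{HS}.

\begin{thm}\label{B}
Let $G'$ be obtained from $G$ by deleting all components isomorphic to $K_2$.
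\begin{enumerate}
\item The Cohen--Macaulay type of $\B(c,G)$ is bounded as $c$ varies if and only if all components of $G$ are complete.
\item $\B(c,G)$ is nearly Gorenstein for all $c$ if and only if either $G'$ is connected with $\alpha(G')\le2$, or $G'$ is a possibly empty disjoint union of complete graphs whose orders differ by at most one.
\item $\B(c,G)$ is level for all $c$ if and only if $\lambda(G)\le3$ and no vertex $x$ has neighbours in three components of $G-x$ of which at least two are nonbipartite.
\end{enumerate}
\end{thm}

For connected graphs, then, ``always Gorenstein'' means $\alpha(G)=1$, and ``always nearly Gorenstein'' means $\alpha(G)\le 2$.

\subsection*{Two applications}
The base ring of the transversal polymatroid presented by nonempty finite sets $A_1,\dots,A_d$ is generated by the monomials $x_{i_1}\cdots x_{i_d}$ with $i_j\in A_j$. Discard the one-element sets, which do not affect the ring. If the family can be partitioned into two nonempty subfamilies whose unions share at most one element, split it, and continue as long as possible. Call the resulting subfamilies \emph{blocks}.

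Call a simple digraph \emph{$2$-closed} if $u\to v$ is an arc whenever $u\neq v$ and there are two internally disjoint directed paths from $u$ to $v$. Opposite arcs are allowed.

\begin{thm}\label{C}
The base ring of a transversal polymatroid is Gorenstein if and only if there is $\delta\ge1$ with the following property. For each block, with union $U$, the family obtained by repeating each member $\delta$ times is the family of closed out-neighbourhoods $\{u\}\cup\{v:u\to v\}$, $u\in U$, of a strongly connected $2$-closed digraph on $U$.
\end{thm}

For example, complete digraphs give the Gorenstein Veronese rings.

Now let $G$ be a forest and $c=(1,\dots,1)$. All pieces are then single vertices, so $H$ is a subforest of $G$. Call $a\in A$ \emph{branching} if it has at least three neighbours in $D$. A \emph{cluster} is a component of the graph obtained from $H$ by deleting the branching vertices. For a cluster $L$, let $m(L)$ be its number of vertices in $D$, and let $j(L)$ be the number of edges of $H$ leaving it. The following removes the restriction on the matching number in \cite[Theorem 4.8]{HS}.

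\begin{thm}\label{D}
For a forest $G$, the ring $\B((1,\dots,1),G)$ is Gorenstein if and only if there is $\delta\geq 1$ such that every branching vertex has exactly $\delta$ neighbours in $D$, and $m(L)+j(L)=\delta$ for every cluster $L$ that is not a single leaf of $G$.
\end{thm}

\subsection*{Sources of the method}
We combine the Gallai--Edmonds theorem with the Danilov--Stanley description of the canonical module. The reduction from all facets to the test sets is a submodular uncrossing argument. Hatasa \cite[Section 4]{Ha} used a similar argument to simplify the Ohsugi--Hibi criterion \cite{OH} for Gorenstein edge rings of bipartite graphs. For a single block and $\delta=1$, the conditions in our proof of Theorem~\ref{C} amount to theirs for the incidence graph of the block.

\section{The polytope and its facets}

\subsection{Standard facts}\label{facts}
See \cite[Chapters 4 and 6]{BG} for the following. Let $P$ be a lattice polytope that is \emph{normal}: each lattice point of $kP$ is a sum of $k$ lattice points of $P$. Let $R$ be its Ehrhart ring, and let $\Lambda$ be the group of integer points $(y,k)$ in the linear span of $P\times\{1\}$. We call $k$ the degree. Each facet of $P$ has a \emph{facet form}, the surjective linear map $\sigma\colon\Lambda\to\ZZ$ that vanishes on the facet and is nonnegative on $P\times\{1\}$.

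If $\dim P>0$, the canonical module $\omega$ is spanned by the points of $\Lambda$ at which all facet forms are $\ge1$. These are the lattice points in the relative interiors of the polytopes $kP$. The module $\omega^{-1}$ is spanned by the points at which all facet forms are $\ge-1$. The \emph{type} of $R$ is the number of minimal generators of $\omega$. The ring is \emph{level} if these all have the same degree, and \emph{nearly Gorenstein} \cite{HHS} if $\omega\omega^{-1}$ contains all elements of degree one.

A \emph{Gorenstein point} is a point $(p,\delta)\in\Lambda$ with $\delta\ge1$ at which all facet forms equal $1$. The ring is Gorenstein if and only if such a point exists. If $\dim P>0$, it satisfies $\delta\le\dim P+1$. If $P$ is a point, we can take $\delta=1$.

\subsection{The polytope}
A \emph{flow} is a weighting $z$ of $E(H)$ by nonnegative reals with sum $z(a)=c_a$ at every $a\in A$. Write $z(X)$ for the sum at $X\in\X$. Put
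\[
Q=\{y\in\RR^D:\text{some flow $z$ has } y(X)=w(X)-z(X)\text{ for all }X\in\X\},
\qquad P=Q\cap\RR_{\ge0}^D .
\]
If $v$ is loose, then $y_v\ge1$ on $Q$.

\begin{lemma}\label{GE}
$P$ is a normal lattice polytope with Ehrhart ring $\B(c,G)$, and it contains a point $y^\circ$ with all coordinates positive. Every big piece induces a nonbipartite graph.
\end{lemma}

\begin{proof}
The Gallai--Edmonds theorem \cite[Theorem 3.2.1]{LP} says the following about a graph $F$. Let $D(F)$ be the set of vertices missed by some maximum matching, and $A(F)$ the set of their neighbours outside $D(F)$. Each component of $F[D(F)]$ is factor-critical, that is, deleting any one vertex leaves a graph with a perfect matching. Every maximum matching consists of a matching of $A(F)$ into distinct such components, a matching inside each component that misses one of its vertices, and a perfect matching of $F-D(F)-A(F)$.

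Let $F$ be obtained from $G$ by replacing each $v$ with $c_v$ copies, two copies being adjacent when the originals are. Maximum matchings of $F$ project onto the maximum $c$-matchings of $G$. By symmetry, $D(F)$ and $A(F)$ consist of all copies of the vertices of $D$ and $A$. A big piece gives one component of $F[D(F)]$. This component is factor-critical, so the piece is nonbipartite. A piece $\{v\}$ gives $c_v$ one-vertex components.

Let $\ell$ be the indicator vector of the loose vertices. By the theorem, the deficiency vector of a maximum $c$-matching has the form $y-\ell$ with $y\in P\cap\ZZ^D$.

Conversely, let $y\in P\cap\ZZ^D$. Its flow $z$ can be chosen integral, since the incidence matrix of $H$ is totally unimodular. We have $z(X)+y(X)=1$ for big $X$, and $z(\{v\})\le c_v$ for the other pieces. Match $A(F)$ into distinct components according to $z$. In the component over a big piece $X$, exactly one vertex is now either matched or, as prescribed by $y$, to be left uncovered. Match the others by factor-criticality. Add a perfect matching of $F-D(F)-A(F)$. The result has the size of a maximum matching, and its deficiency vector is $y-\ell$.

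The equations $z(a)=kc_a$ and $z(X)+y(X)=kw(X)$ in the nonnegative variables $(y,z)$ also have a totally unimodular matrix. Hence $P$ is a lattice polytope. A lattice point of $kP$ lifts to an integer solution, and by the Baum--Trotter theorem \cite[Theorem 19.4]{S1} this is a sum of $k$ integer solutions for $k=1$. So $P$ is normal, with Ehrhart ring $\B(c,G)$. By the definition of $D$, the average $y^\circ$ of the lattice points of $P$ is positive.
\end{proof}

Fix a flow $z^\circ$ for $y^\circ$. Since $z^\circ(X)<w(X)$ for all $X$,
\begin{equation}\label{surplus}
w(T)>c(\{a\in A:N(a)\subseteq T\})\qquad\text{for }\emptyset\ne T\subseteq\X .
\end{equation}
By the weighted form of Hall's theorem,
\begin{equation}\label{ineq}
Q=\{y: y(\X)=f(\X),\ y(T)\ge f(T)\text{ for all }T\subseteq\X\}.
\end{equation}
Moreover, if $z$ is a flow for $y$, then
\begin{equation}\label{slack}
y(T)-f(T)=\text{the total $z$-weight of the edges between $N(T)$ and $\X\setminus T$}.
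\end{equation}

Write $\Delta_S$ for the convex hull of the unit vectors indexed by $S$. Then $Q$ is the preimage of the Minkowski sum $\sum_a c_a\Delta_{N(a)}$ under the surjective affine map $y\mapsto(w(X)-y(X))_X$. So its affine hull is given by the equations $y(C)=f(C)$ for the components $C$ of $\X$, and
\begin{equation}\label{dim}
\dim Q=|D|-\#\{\text{components of }H\}.
\end{equation}
Since $y^\circ$ is positive, $P$ has the same affine hull as $Q$.

\subsection{Facets}
Call $T\subseteq\X$ \emph{critical} if $f(T')<f(T)$ for every $T'\subsetneq T$. Call $T$ a \emph{bond} if it is a nonempty proper subset of a component $C$ of $\X$ and both $H[\wh T]$ and $H[\wh C\setminus\wh T]$ are connected.

\begin{lemma}\label{crit}
\begin{enumerate}
\item The set $\X$ is critical, and components of critical sets are critical.
\item The set $\core(Z)$ is critical and contains every critical subset of $Z$.
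\item A set $T$ is critical if and only if $w(N(S)\cap T)>c(S)$ for all nonempty $S\subseteq N(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $T\subsetneq\X$ we have $f(T)\le y^\circ(T)<y^\circ(\X)=f(\X)$. The second claim follows from additivity.

(2) The set $R=\core(Z)$ is critical by minimality. If $T\subseteq Z$ is critical, then
\[
f(T\cap R)\ge f(T)+f(R)-f(T\cup R)\ge f(T),
\]
so $T\cap R=T$.

(3) Let $T$ be critical and put $T'=T\setminus N(S)$. Then $0<f(T)-f(T')\le w(N(S)\cap T)-c(S)$. Conversely, given $T'\subsetneq T$, put $S=N(T)\setminus N(T')$. Then $f(T)-f(T')=w(T\setminus T')-c(S)$. This is clearly positive if $S=\emptyset$. Otherwise it is positive because $N(S)\cap T\subseteq T\setminus T'$.
\end{proof}

\begin{prop}\label{facets}
The facet forms of $P$ are $y_v$, for the vertices $v\in D$ that are not loose, and $y(T)-kf(T)$, for the critical bonds $T$.
\end{prop}

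\begin{proof}
Let $v\in D$ not be loose. We find a point of $Q$ whose only negative coordinate is $y_v$. If $v$ lies in a big piece, take $y^\circ+s(e_u-e_v)$, with $u\neq v$ in the same piece and $s$ large. Otherwise $c_v<c(N_G(v))$, and we change $z^\circ$ so that every neighbour of $v$ sends all its weight to $v$. This increases no other $z(X)$, so it gives such a point. Thus $y_v\ge0$ is irredundant and defines a facet. The form $y_v$ is surjective on $\Lambda$: being nonconstant on $P$, it is not the only coordinate in its component, and it takes the value $1$ at a suitable $(e_v-e_u,0)$. If $v$ is loose, the hyperplane $y_v=0$ misses $P$.

The other facets of $P$ correspond to the facets of $Q$ that contain a positive point. Let $Q_T$ be the face $y(T)=f(T)$ of $Q$. By \eqref{slack}, it is obtained like $Q$ after deleting from $H$ all edges between $\wh T$ and its complement. By \eqref{dim}, it is a facet exactly when this deletion increases the number of components by one. This means that $T$ is the union of a bond and some other components of $\X$. Those components can be omitted without changing $Q_T$.

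Let $T$ be a bond. If $Q_T$ contains a positive point $y$, then $f(T')\le y(T')<y(T)=f(T)$ for $T'\subsetneq T$, so $T$ is critical. Conversely, let $T$ be critical. By Lemma~\ref{crit}(3), Hall's theorem applies with capacities $(1-\varepsilon)w$ for small $\varepsilon>0$. So all the weight of $N(T)$ can be sent into $T$ with $z(X)<w(X)$ for $X\in T$. Using $z^\circ$ at the other vertices of $A$, we obtain a positive point of $Q_T$. Finally, $y(T)-kf(T)$ takes the value $1$ at $(e_u-e_v,0)$, where $u$ lies in a piece of $T$ and $v$ in a piece of the same component outside $T$.
\end{proof}

\section{Proof of Theorem \ref{A}}

\begin{lemma}\label{test}
Every test set is a critical bond.
\end{lemma}

\begin{proof}
Let $h$ be a vertex of $H$, let $C$ be the component of $\X$ with $h\in\wh C$, and put $R=\core(Z_h)$. By Lemma~\ref{crit}, $R$ contains all other components of $\X$. So a test set $T$ that is a component of $R$ is a nonempty proper subset of $C$. It is critical, and $H[\wh T]$ is connected.

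We claim that $H[\wh C\setminus\wh R]$, which contains $h$, is connected. Suppose it has a component $W$ not containing $h$, and let $S$ be the set of pieces in $W$. Then $S\subseteq Z_h$. A vertex of $W\cap A$ has no neighbour in $R$, so all its neighbours lie in $S$. Thus $S\ne\emptyset$, and \eqref{surplus} gives $w(S)>c(W\cap A)$. Since $N(S)\subseteq N(R)\cup(W\cap A)$, we get $f(R\cup S)>f(R)$. This contradiction proves the claim.

The sets $\wh{T'}$, for the components $T'$ of $R\cap C$, are disjoint and have no edges between them. As $H[\wh C]$ is connected, each of them has an edge to $\wh C\setminus\wh R$. Hence $H[\wh C\setminus\wh T]$ is connected.
\end{proof}

\begin{prop}\label{point}
Let $\delta\ge1$ be an integer and $p\in\ZZ^D$. Then $(p,\delta)$ is a Gorenstein point of $P$ if and only if $p_v=1$ for all $v$ that are not loose and \textup{(G1)}, \textup{(G2)} hold. In that case $p=p^\delta$.
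\end{prop}

\begin{proof}
Let $(p,\delta)$ be a Gorenstein point. Proposition~\ref{facets} and Lemma~\ref{test} give (G1), and $p_v=1$ if $v$ is not loose. The point $p/\delta$ lies in the relative interior of $P$, hence of $Q$. The relative interior of $\sum_a c_a\Delta_{N(a)}$ is the sum of the relative interiors of the summands. So $p/\delta$ has a flow that is positive on every edge, which is (G2).

Let $v$ be loose. For any other loose vertex $u$, the set consisting of the single piece $\{u\}$ has $f>0$. It is therefore critical and contained in $R_v$. Hence
\[
p_v+m_v=p(\X)-p(R_v)=\delta f(\X)-\delta f(R_v)-k_v,
\]
and $p=p^\delta$.

Conversely, assume the stated conditions and put $g(T)=p(T)-\delta f(T)$. This function is integer-valued and submodular. By (G2) and \eqref{slack}, $g(C)=0$ for each component $C$ of $\X$, so $(p,\delta)\in\Lambda$. For the same reason,
\begin{equation}\label{pos}
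g(S)\ge1\qquad\text{whenever }\emptyset\ne S\subsetneq C.
\end{equation}
By Proposition~\ref{facets}, it remains to show that $g(T)=1$ for each critical bond $T\subset C$.

For $h\in\wh C\setminus\wh T$ we have $T\subseteq Z_h$. By Lemma~\ref{crit}(2), $T$ lies in a component $T_h$ of $\core(Z_h)$. As $C\not\subseteq Z_h$, this is a test set, and $g(T_h)=1$.

So there is an inclusion-minimal set $S$ with $T\subseteq S\subsetneq C$ and $g(S)=1$. Suppose $S\ne T$. Since $H[\wh C\setminus\wh T]$ is connected, it contains a vertex $a\in A$ adjacent to some $X\in S\setminus T$ and some $X'\in C\setminus S$. The set $T_a$ contains neither $X$ nor $X'$. Thus $S\cup T_a\subsetneq C$ and $T\subseteq S\cap T_a\subsetneq S$. By \eqref{pos},
\[
1\le g(S\cap T_a)\le g(S)+g(T_a)-g(S\cup T_a)\le1 .
\]
This contradicts the minimality of $S$. Hence $g(T)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
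The criterion follows from Lemma~\ref{GE}, Proposition~\ref{point} and Section~\ref{facts}, since $\dim P+1\le n$.

For the algorithm we use that maximum $c$-matching, submodular function minimization and linear programming are solvable in polynomial time with binary input \cite[Chapters 31, 45 and 5]{S2}. A vertex $v$ lies in $D$ exactly when lowering $c_v$ by one does not change the maximum weight of a $c$-matching. A piece $X\in Z$ lies in $\core(Z)$ exactly when removing it from $Z$ lowers the maximum of $f$ on subsets. So $H$, the test sets and the vectors $p^\delta$ can be computed in polynomial time. For each $\delta\le n$, condition (G1) consists of at most $n^2$ equations, and (G2) is decided by a linear program maximizing the smallest edge weight.
\end{proof}

\section{Proof of Theorem \ref{B}}

Say that $G$ \emph{realizes} a polytope if it is lattice equivalent to $P$ for some $c$. The polytope of a disjoint union is the product of the polytopes of its components, and every graph realizes a point (take $c_v=\deg_G v$). So $G$ realizes any product of polytopes realized by distinct components.

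\subsection{Linked sets}
\begin{lemma}\label{linked}
Let $G$ be connected.
\begin{enumerate}
\item A linked set that is not a maximal independent set lies in a larger linked set.
\item $\lambda(G)\ge\min(\alpha(G),3)$.
\item If, for some $c$, a component $C$ of $\X$ has at least four pieces, then $\lambda(G)\ge4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Add a vertex at distance exactly two from the set.

(2) A noncomplete connected graph has two vertices at distance two. If $\{u,v,v'\}$ is independent, move $u$ along a shortest path towards $\{v,v'\}$ until its distance from this set is two, attained at $v$, say. Then $\{u,v\}$ is linked and not maximal independent. Apply (1).

(3) By (1), it suffices to find a linked triple and a piece that neither meets it nor has a neighbour in it. If some $a\in N(C)$ is adjacent to three pieces, take a neighbour of $a$ in each of them, and any fourth piece. Otherwise there are distinct $X_1,X_2,X_3\in C$ and $a,b\in A$ with $N(a)=\{X_1,X_2\}$ and $N(b)=\{X_2,X_3\}$. The graph induced on $X_1\cup X_2\cup X_3\cup\{a,b\}$ is connected and has independence number at least three. By (2) it contains a linked triple, and again any fourth piece will do.
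\end{proof}

For integers $m\ge2$ and $1\le t\le d$, put
\[
P(m,d,t)=\{y\in\RR^m_{\ge0}:y_1+\dots+y_m=d,\ y_1\le t\}.
\]

\begin{lemma}\label{real}
Let $G$ be connected.
\begin{enumerate}
\item If $m=\lambda(G)\ge2$, then $G$ realizes $P(m,d,t)$ for all $1\le t\le d$.
\item If $G$ is nonbipartite, there is $c$ such that every unit vector $e_u$ is the deficiency vector of a $c$-matching. In particular, $c(V)$ is odd and $G$ realizes the unimodular simplex with $n$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $I$ be a linked set of size $m$. By Lemma~\ref{linked}(1), the graph $J$ of edges meeting $I$ is connected and spanning. Choose $v\in I$ such that $I\setminus\{v\}$ is linked: take a leaf of a spanning tree of the graph on $I$ that joins vertices with a common neighbour. Choose $a_0$ adjacent to $v$ and to some $u_0\in I\setminus\{v\}$.

Define an edge weighting $\mu$ as follows. Edges of $J-v$ have weight $d$. The edge $a_0v$ has weight $t$. An edge $av$ has weight $1$ if $v$ is the only neighbour of $a$ in $I$. All other edges have weight $0$. Put $c=\deg\mu+de_{u_0}$, a positive vector.

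The vertex cover $V\setminus I$ is saturated by $\mu$. So the maximum $c$-matchings are those supported on $J$ that saturate $V\setminus I$. Their deficiency vectors $y$ are supported on $I$ and satisfy $y(I)=d$ and $y_v\le t$.

Conversely, let $y\geq0$ be an integer vector with these properties. Starting from $\mu$, move weight $y_v$ from $a_0v$ to $a_0u_0$. Then, for each $u\in I\setminus\{v,u_0\}$, alternately subtract and add $y_u$ along a path in $J-v$ from $u$ to $u_0$. No edge of $J-v$ loses more than $d$ in total. The result is a maximum $c$-matching with deficiency vector $y$.

(2) Fix $v$. For each $u$ there is a walk of even length from $v$ to $u$. Alternating signs along it give an integer edge weighting with vertex sums $e_v-e_u$. Adding a large constant $M$ to every edge makes all these weightings nonnegative. Take $c=e_v+M(\deg_G u)_{u\in V}$.
\end{proof}

\subsection{Components with few pieces}
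We have $P=\prod_C P_C$, where $C$ runs over the components of $\X$. Let $\Pi_C$ be the image of $P_C$ under $y\mapsto Y=(y(X))_{X\in C}$. By \eqref{ineq} and \eqref{dim}, it is a lattice polytope of dimension $|C|-1$, given by
\begin{equation}\label{Pi}
Y\ge0,\qquad Y(C)=f(C),\qquad Y(T)\ge f(T)\quad(T\subseteq C).
\end{equation}
Also $P_C=\{y\ge0:Y\in\Pi_C\}$, and $0\le Y_X\le1$ for big $X$. When $C=\{X_1,X_2,\dots\}$ we write $Y_i$ for $Y_{X_i}$.

\begin{lemma}\label{small}
\begin{enumerate}
\item If $|C|\le2$, then $P_C$ is a segment or a unimodular simplex, possibly a point.
\item If $G$ is connected and $\alpha(G)\le2$, the same holds for $P$.
\item $K_2$ realizes only a point. For $r\ge3$, $K_r$ realizes exactly a point and the unimodular simplex with $r$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If no piece is big, $P_C=\Pi_C$ has dimension at most one. If $C=\{X\}$ with $X$ big, then $P_C=\Delta_X$. Let $C=\{X_1,X_2\}$ with $X_1$ big. Then $Y_1$ ranges over $[0,1]$. If $X_2$ is not big, $P_C$ is equivalent to $\{y\in\RR_{\ge0}^{X_1}:y(X_1)\le1\}$. If $X_2$ is big, the constant $Y_1+Y_2$ must be $1$, and $P_C=\Delta_{X_1\cup X_2}$.

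(2), (3) We have $|\X|\le\alpha(G)$. If a big piece $X$ forms a component of $\X$ on its own, then $N(X)=\emptyset$ by \eqref{surplus}, so $X=V$. Thus, if $\X$ consists of two one-piece components, $P$ is a point. Together with (1), this proves (2). For a complete graph it shows that $P$ is a point unless $V$ is a big piece, which requires $r\ge3$. That case occurs by Lemma~\ref{real}(2).
\end{proof}

\subsection{Proof of part (1)}
If all components are complete, $G$ realizes only finitely many polytopes, by Lemma~\ref{small}(3). Otherwise it realizes $P(m,d,d)$ for a fixed $m\ge2$ and all $d$. This polytope has $\binom{d-1}{m-1}$ interior lattice points, and each gives a minimal generator of $\omega$.\qed

\subsection{Proof of part (2)}
We need four computations. The last three are known; compare \cite{HHS}.

(a) \emph{If $d>m\ge3$, then $P(m,d,1)$ is not nearly Gorenstein.} Its facet forms are $y_1,\dots,y_m$ and $k-y_1$. Points of $\omega$ have $k\ge2$. Points of $\omega^{-1}$ have $kd=\sum y_i\ge-m$, so $k\ge0$. Thus $\omega\omega^{-1}$ is zero in degree one.

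(b) \emph{The product of $[0,3]$ and a unimodular simplex of positive dimension is not nearly Gorenstein.} Again points of $\omega$ have $k\ge2$. Points of $\omega^{-1}$ have $3k\ge-2$, so $k\geq0$.

(c) \emph{Every segment $[0,d]$ is nearly Gorenstein.} For $d=1$ the ring is a polynomial ring. For $d\ge2$, each lattice point is an interior lattice point plus $-1$, $0$ or $1$, and $(-1,0),(0,0),(1,0)\in\omega^{-1}$.

(d) \emph{A product of unimodular simplices with $r_1,\dots,r_s\ge2$ vertices is nearly Gorenstein if and only if $\max r_i-\min r_i\le1$.} The facet forms are the coordinates. So $\omega$ lies in degrees $\ge\max r_i$ and $\omega^{-1}$ in degrees $\ge-\min r_i$, which proves necessity. Suppose all $r_i\in\{r,r+1\}$. A point of degree one has a unit vector $e$ in each factor. Write it as $\mathbf 1+(e-\mathbf 1)$ if $r_i=r+1$, and as $(\mathbf 1+e)+(-\mathbf 1)$ if $r_i=r$. The first summands form a point of $\omega$ of degree $r+1$. The second summands form a point of $\omega^{-1}$ of degree $-r$.

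Sufficiency in (2) follows from Lemma~\ref{small}, (c) and (d). Conversely, suppose $\B(c,G)$ is always nearly Gorenstein. By (a) and Lemmas~\ref{linked}(2) and~\ref{real}(1), each component has $\alpha\le2$. A noncomplete component then realizes every segment. So each component of $G'$ realizes a unimodular simplex of positive dimension. By (b), a noncomplete component must be the only component of $G'$. If all components are complete, apply Lemma~\ref{small}(3) and (d).\qed

\subsection{Proof of part (3)}
We use three known facts about normal polytopes, and recall the reasons.

(e) \emph{A product of level polytopes is level.} Let $s$ be the least degree of an interior lattice point. Levelness means that each interior lattice point of degree $k>s$ is an interior lattice point of degree $k-1$ plus a lattice point of the polytope. For a product, $s$ is the maximum over the factors, and we decompose factor by factor.

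(f) \emph{If $kP$ has no interior lattice point for $1\le k<\dim P$, then $P$ is level.} The $h$-polynomial has degree at most one. So the socle of an Artinian reduction lies in a single degree.

(g) \emph{Lattice polygons are level.} By (f), assume there is an interior lattice point. Join it to all boundary lattice points, and insert the remaining lattice points by stellar subdivisions. In the resulting unimodular triangulation, every face not contained in the boundary has an interior vertex. A point of $\omega$ is a positive integer combination of the vertices of such a face. So $\omega$ is generated in degree one.

By (e), we may assume that $G$ is connected. Call $x$ \emph{bad} if $G-x$ has at least three components, of which at least two are nonbipartite.

\smallskip
\emph{Sufficiency.} Suppose $\lambda(G)\le3$ and no vertex is bad. By Lemma~\ref{linked}(3), each component $C$ of $\X$ has at most three pieces. We show that $P_C$ is level. For $|C|\le2$, use Lemma~\ref{small}(1) and (f).

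Let $C=\{X_1,X_2,X_3\}$, with the big pieces listed first. If $X_1$ and $X_2$ are big, then
\begin{equation}\label{two}
c(N(\{X_1,X_2\}))\ge2 .
\end{equation}
Otherwise $N(\{X_1,X_2\})$ is a single vertex $x$. Then $X_1$ and $X_2$ are nonbipartite components of $G-x$, and $X_3$ lies in a further component, so $x$ is bad. There are now four cases.

\begin{itemize}
\item No piece is big. Then $P_C$ is a polygon, and (g) applies.
\item Only $X_1$ is big. Put $r=|X_1|$. Then $P_C$ has dimension $r+1$ and projects onto the simplex $\{y\in\RR_{\ge0}^{X_1}:y(X_1)\le1\}$. So $kP_C$ has no interior lattice point for $k\le r$, and (f) applies.
\item Exactly $X_1$ and $X_2$ are big. In the coordinates $(Y_1,Y_2)$, $\Pi_C$ is a lattice polygon in the unit square. By \eqref{Pi}, it is cut out by bounds on $Y_1$, $Y_2$ and $Y_1+Y_2$. The only lower bound on $Y_1+Y_2$ in that list is $f(\{X_1,X_2\})$, which is at most $0$ by \eqref{two}. So $\Pi_C$ is the square or the triangle $Y_1+Y_2\le1$. Thus $P_C$ is a product of two unimodular simplices, or a unimodular simplex.
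\item All three pieces are big. Then $0<f(C)=3-c(N(C))\le1$ by \eqref{surplus} and \eqref{two}. So $\Pi_C=\Delta_C$, and $P_C$ is a unimodular simplex.
\end{itemize}

\emph{Necessity.} If $m=\lambda(G)\ge4$, then $G$ realizes $P(m,m,m-1)$. Here $(1,\dots,1)$ is an interior point of degree one, and $(m+1,1,\dots,1)$ is an interior point of degree two. Every lattice point of the polytope has $y_2+\dots+y_m\ge1$, so subtracting it from the second point leaves a nonpositive coordinate. Both points are therefore minimal generators of $\omega$, and the ring is not level.

Now let $\lambda(G)\le3$ and let $x$ be bad. Choosing one neighbour of $x$ in each component of $G-x$ gives a linked set. So there are exactly three components $G_1,G_2,G_3$, with $G_1,G_2$ nonbipartite, and the chosen neighbours $u_1,u_2,u_3$ form a maximal independent set. In particular $u_3$ is adjacent to all other vertices of $G_3$.

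Choose $c$ on $G_1$ and $G_2$ by Lemma~\ref{real}(2). Put $c_{u_3}=|V(G_3)|$, and let $c$ be $1$ at $x$ and at the other vertices of $G_3$. Each $c(V(G_i))$ is odd, and a $c$-matching uses at most one edge at $x$. So the total deficiency is at least two. A $c$-matching of $G_3$ alone always has positive deficiency at $u_3$, and $e_{u_3}$ is one of its deficiency vectors.

It follows that the deficiency vectors of the maximum $c$-matchings are exactly the vectors $e_u+e_v$ with $u,v$ in two different sets among $V(G_1)$, $V(G_2)$, $\{u_3\}$. Indeed, each of these is obtained by using the edge $xu_i$ into the remaining component. Omitting the coordinate $u_3$, we obtain the polytope
\[
\{y\ge0:\ Y_1\le1,\ Y_2\le1,\ Y_1+Y_2\ge1\},\qquad Y_i=y(V(G_i)).
\]
(This is the edge polytope of a complete tripartite graph; levelness of such polytopes is studied in \cite{HM}.) Put $r_i=|V(G_i)|\ge3$ for $i=1,2$. The all-ones vector is an interior point in each degree $k$ with $\max(r_1,r_2)<k<r_1+r_2$, and there are at least two such $k$. It is a minimal generator of $\omega$ in each of them, because $0$ is not in the polytope. So the ring is not level.\qed

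\section{Proofs of the applications}

\begin{proof}[Proof of Theorem \ref{C}]
The base ring is the Ehrhart ring of $\sum_j\Delta_{A_j}$. If two subfamilies have unions sharing at most one element, the sum of their polytopes is lattice equivalent to the product. A product has a Gorenstein point of degree $\delta$ exactly when each factor has one. A polytope has one of degree $\delta$ exactly when its $\delta$-th dilate has one of degree $1$.

So it suffices to decide when a $\delta$-fold repeated block $(A_a)_{a\in A}$, with union $U$, has a Gorenstein point of degree $1$. Let $G$ be its incidence graph on $A\sqcup U$. By the definition of a block, $G$ and all the graphs $G-u$, $u\in U$, are connected. Put $c_a=1$ and $c_u=\deg_G u$. Then $D=U$, $H=G$, every $u\in U$ is loose, and $P=w-\sum_a\Delta_{A_a}$. The function $f$ is strictly increasing, so $\core(Z)=Z$. The test sets are the sets $U\setminus\{u\}$ and the components of the sets $U\setminus A_a$.

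Apply Proposition~\ref{point} in degree $1$, and put $q=w-p$. Condition (G1) reads $q(T)=|N(T)|-1$, and (G2) implies $q(U)=|A|$. Taking $T=U\setminus\{u\}$ forces $q_u=1$. Thus a Gorenstein point of degree $1$ exists exactly when
\begin{itemize}
\item[(i)] $H$ has a positive edge weighting with all vertex sums $1$, and
\item[(ii)] $|N(T)|=|T|+1$ for every component $T$ of every $U\setminus A_a$.
\end{itemize}
By Birkhoff's theorem, (i) says that every edge lies in a perfect matching. Given a perfect matching, identify $A$ with $U$ so that $u\in A_u$. Let $\Gamma$ be the digraph with closed out-neighbourhoods $A_u$. Then (i) says that every arc lies on a directed cycle. As $H$ is connected, this means that $\Gamma$ is strongly connected. Assume this. It remains to show that (ii) holds exactly when $\Gamma$ is $2$-closed.

The set $N(T)$ consists of $T$ and the vertices with an arc into $T$. So $|N(T)|\ge|T|+1$ for $\emptyset\ne T\subsetneq U$. Call $T$ \emph{tight} if equality holds.

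Assume (ii), and let $v\notin A_u$. Let $T$ be the component of $U\setminus A_u$ containing $v$. Then $N(T)=T\cup\{s\}$ for some $s\notin T$, and $u\notin N(T)$. Every directed path from $u$ to $v$ has $s$ as an internal vertex. So $\Gamma$ is $2$-closed.

Conversely, let $\Gamma$ be $2$-closed and let $T$ be a component of $U\setminus A_u$. For $v\in T$, Menger's theorem gives a vertex $s\notin\{u,v\}$ on all directed paths from $u$ to $v$. Let $S_v$ be the set of vertices that can reach $v$ in $\Gamma-s$. Then $N(S_v)=S_v\cup\{s\}$ does not contain $u$, and $H[\wh{S_v}]$ is connected. So $S_v$ is a tight subset of $T$ containing $v$.

If $S,S'\subseteq T$ are tight and $N(S)\cap N(S')\ne\emptyset$, then $|N(S)\cap N(S')|\ge|S\cap S'|+1$, whether or not $S\cap S'$ is empty. By inclusion--exclusion, $S\cup S'$ is tight (this is \cite[Lemma 4.1]{Ha}). Since $H[\wh T]$ is connected, merging the sets $S_v$ one at a time shows that $T$ is tight.
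\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
By Lemma~\ref{GE} there are no big pieces. The loose vertices are the leaves of $G$ in $D$. They have weight $2$, and the other vertices of $D$ have weight $1$. Each $a\in A$ has at least two neighbours in $D$, since a unique neighbour would be covered by every maximum matching.

On a forest, prescribed integer vertex sums come from an edge weighting exactly when the two colour classes of each component have equal totals. The weighting is then unique and integral. So the points $(p,\delta)\in\Lambda$ correspond to the integer weightings $z$ of $H$ with $z(a)=\delta$ for all $a\in A$, via $p_v=\delta w(v)-z(v)$.

Bonds correspond to edges $av$ of $H$: the set $\wh T$ is the component containing $a$ after the edge is deleted. As in \eqref{slack}, $p(T)-\delta f(T)=z_{av}$.

We decide when this $T$ is critical, using Lemma~\ref{crit}(3). Root $H[\wh T]$ at $a$. Each vertex of $N(T)$ has a child. If a nonempty $S\subseteq N(T)$ avoids $a$, the parent of a member of $S$ nearest to the root is a neighbour of $S$ besides the children. So $w(N(S)\cap T)>|S|$. The same inequality holds for all $S$ containing $a$ if $a$ has two children or a loose child. Otherwise it fails for $S=\{a\}$. Hence $T$ is critical exactly when $a$ is branching or its other neighbour in $D$ is a leaf.

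By Proposition~\ref{facets}, a Gorenstein point of degree $\delta$ therefore amounts to an integer weighting $z$ such that
\begin{itemize}
\item $z(a)=\delta$ for all $a\in A$;
\item $z=1$ on all edges at branching vertices;
\item $z(v)=\delta-1$ for all $v\in D$ that are not leaves;
\item $z(u)=\delta-1$ for every leaf $u\in D$ whose neighbour $a$ is not branching.
\end{itemize}
The last line restates $z_{av}=1$, where $N(a)=\{u,v\}$.

At a branching vertex, these conditions say that its degree in $H$ is $\delta$. They impose nothing further on a cluster that is a single leaf. Any other cluster $L$ is a tree with $m(L)-1$ vertices in $A$. The conditions on $L$ can be met exactly when
\[
m(L)(\delta-1)-j(L)=(m(L)-1)\delta,
\]
that is, when $m(L)+j(L)=\delta$.
\end{proof}

\end{document}
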